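\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fm{\mathfrak m}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fu{\mathfrak u}
\def\fso{\mathfrak{so}}\def\fsp{\mathfrak{sp}}\def\fsu{\mathfrak{su}}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\e{\varepsilon}
\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title[Unitary continuation of quaternionic discrete series]
{Unitary representations in the continuation of quaternionic and Borel--de Siebenthal discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected quaternionic simple Lie group, not of Hermitian type, with maximal compact subgroup $SU(2)\times M$. We find all unitary representations in the vector-valued continuation of the quaternionic discrete series of $G$. This is the quaternionic counterpart of the classification of unitary highest weight modules. It yields the list of all irreducible unitary representations of $G$ without $SU(2)$-fixed vectors. We solve the same problem for the Borel--de Siebenthal series of all classical groups. Both results rest on a finite algebraic criterion valid for every Borel--de Siebenthal series.
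\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Z} Zhang analysed the principal series of quaternionic Lie groups induced from the Heisenberg parabolic subgroup, and located in it the minimal representation of Gross and Wallach. That unitary representation belongs to a much larger family, the continuation of the quaternionic discrete series. We determine which members of the whole family are unitary.

\subsection{The representations}
Let $G$ be a simply connected quaternionic simple Lie group, not of Hermitian type. Then $K=SU(2)\times M$ and $\fp=\C^2\otimes V$. For an irreducible representation $W$ of $M$ and an integer $k\ge2$ there is a Harish-Chandra module with $K$-spectrum
\[
\bigoplus_{n\ge0}S^{k-2+n}\C^2\boxtimes(S^nV\otimes W)
\]
and with a unique irreducible quotient $\sigma(W,k)$; see \cite{GW,Lo}. For large $k$ this is a discrete series representation. The modules $\sigma(W,k)$ play the role that highest weight modules play for Hermitian groups.

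More generally, every non-Hermitian simple group with a compact Cartan subgroup has a positive system with exactly one noncompact simple root. The corresponding Borel--de Siebenthal discrete series \cite{OW} continues to a family $\sigma(\mu)$ of irreducible modules, one for each highest weight $\mu$ of $K$.

\subsection{Main results and methods}
Theorem \ref{exc} lists the unitary $\sigma(W,k)$ for the five exceptional quaternionic groups. Theorem \ref{class} lists the unitary $\sigma(\mu)$ for $\fso(2p,q)$ and $\fsp(p,q)$, and so includes the classical quaternionic groups. Nonlinear covering groups are covered throughout. By Proposition \ref{nofix}, the two theorems together classify all irreducible unitary representations of $G$ having no nonzero $SU(2)$-fixed vector.

For $E_{8(-24)}$, for example, the answer is as follows. If $W$ is trivial, then $k=10$, $k=18$ or $k\ge27$. If $W$ is the $m$-th Cartan power of the adjoint representation of $E_7$, then $k=2m+34$ or $k\ge 2m+44$. For every other $W$ the unitary set is a half-line, whose end point is read off from the Dynkin diagram.

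The main tool is Theorem \ref{crit}. It reduces unitarity to commutative algebra. A quadratic function $c$ is defined on the irreducible constituents of a free module over a polynomial ring. Unitarity holds exactly when the constituents with $c<0$ lie in the submodule generated by those of positive degree with $c=0$. For the exceptional groups we combine this with Jantzen's irreducibility criterion. For the classical groups we combine it with inequalities for Young diagrams and with restriction from larger groups.

\subsection{Earlier results and remaining questions}
Unitary highest weight modules were classified by Enright, Howe and Wallach \cite{EHW} and by Jakobsen \cite{Ja}, after the scalar case \cite{Wa,RV}. The use of Parthasarathy's Dirac inequality as a sufficient condition comes from \cite{EHW}; see also \cite{PP}. The passage from generalized Verma modules to derived functor modules in Section \ref{mod} is the method of \cite{EPWW}.

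Gross and Wallach \cite{GW} treated the quaternionic series for trivial $W$. Loke \cite{Lo,Lo2} obtained unitary modules with nontrivial $W$ by restriction, and Lemma \ref{res} is a form of his method. Knapp \cite{Kn} studied scalar parameters for orthogonal groups. \O rsted and Wolf \cite{OW} constructed the general vector-valued series and deferred the study of its continuation. Unitarity in the weakly good range is due to Vogan \cite{Vo}. The full unitary duals of $Sp(1,q)$ and $G_2$ are known \cite{BS,Vo2}, and individual representations of linear groups can be tested by the algorithm of \cite{ALTV}. We know of no earlier classification for arbitrary $W$ in real rank four, or for arbitrary $\mu$ in the classical families. No result of \cite{Z} is used in the proofs.

Five exceptional non-quaternionic series remain, with noncompact simple roots $(F_4,\alpha_4)$, $(E_6,\alpha_3)$, $(E_7,\alpha_2)$, $(E_7,\alpha_6)$ and $(E_8,\alpha_1)$. Theorem \ref{crit} gives a finite test for each of their members, but we do not obtain a closed list for them.

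\subsection{Organization}
Section \ref{mod} constructs the modules. Section \ref{critsec} proves the criterion and compares a group with its subgroups. Section \ref{quat} treats the quaternionic groups, and Section \ref{classsec} the classical ones. Numerical data are tabulated in the appendix.

\subsection*{Notation}
\begin{enumerate}
\item Lie algebras are complex, unless a real form such as $\fso(2p,q)$ is named. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in Bourbaki.
\item $\gamma$: the noncompact simple root; $\varpi$: its fundamental weight; $\beta$: the highest root.
\item $\rho_c,\rho_n$: the half-sums of the compact and noncompact positive roots.
\item $F_\tau$, $V_\tau$: the irreducible modules of highest weight $\tau$ for $\fl$ and for $K$.
\item $\det E$: the top exterior power of $E$.
\end{enumerate}

\section{Borel--de Siebenthal gradings and their modules}\label{mod}

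\subsection{The grading}
Let $\fg$ be simple, and let $\gamma$ be a simple root whose coefficient in $\beta$ is $1$ or $2$. The coefficient of $\gamma$ defines a grading $\fg=\fg_{-2}+\dots+\fg_2$. Write $\Delta_i$ for the set of roots of $\fg_i$, and put
\[
\fl=\fg_0,\quad \fu=\fg_1+\fg_2,\quad \bar\fu=\fg_{-1}+\fg_{-2},\quad
\fk=\fg_{-2}+\fl+\fg_2,\quad \fp=\fg_{-1}+\fg_1 .
\]
Let $G$ be the simply connected real group with complexified Cartan decomposition $\fk+\fp$, and let $K\supset L$ be the connected subgroups belonging to $\fk\supset\fl$. The case $\fg_2=0$ is the Hermitian one. We allow it because it occurs for Levi subalgebras.

If $\fg_2\ne0$, it is an irreducible $\fl$-module, so its lowest root $\phi$ is long. The simple roots of $\fk$ are $\phi$ and those of $\fl$. Since $\alpha+\phi$ is not a root for $\alpha\in\Delta_1$,
\begin{equation}\label{phi}
\la\alpha,\phi^\vee\ra\in\{0,1\},\qquad \alpha\in\Delta_1 .
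\end{equation}

A \emph{parameter} is a real weight $\mu$ that is dominant integral for $\fl$ and, if $\fg_2\neq0$, satisfies $\la\mu,\phi^\vee\ra\ge0$. In the latter case it is \emph{integral} if it is a highest weight of $K$. We put
\[
\Lambda=\mu+\rho_c-\rho_n,\qquad t=\la\Lambda,\gamma^\vee\ra,\qquad
\mu_i=\la\mu,\alpha_i^\vee\ra\quad(\alpha_i\ne\gamma).
\]
Then $\la\Lambda,\alpha_i^\vee\ra=\mu_i+1$, and $\mu$ is determined by $t$ and the $\mu_i$.

\subsection{Generalized Verma modules}
The module
\[
N=N(\mu)=U(\fg)\otimes_{\fl+\bar\fu}(F_\mu\otimes\det\fg_2)
\]
has infinitesimal character $\Lambda$. It carries a Hermitian form, invariant under the Lie algebra of $G$ and positive on $F_\mu\otimes\det\fg_2$. The radical is the maximal submodule, and we write $\bar N$ for the irreducible quotient. Put
\[
S=S(\fg_1),\qquad Y=S\otimes F_\mu .
\]
From now on we suppress the twist by $\det\fg_2$, so that $N/\fg_2N=Y$ as a module over $\fl$ and $S$. Highest weights of $\fl$ will be called \emph{types}. A type of $Y$ determines its degree.

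Let $N_\fk(\tau)=U(\fk)\otimes_{\fl+\fg_{-2}}(F_\tau\otimes\det\fg_2)$.

\begin{lemma}\label{split}
Every subquotient $Z$ of $N$ is a direct sum of irreducible $\fk$-modules $N_\fk(\tau)$, with $\tau$ a type of $Y$. In particular $Z=Z^{\fg_{-2}}\oplus\fg_2Z$.
\end{lemma}
\begin{proof}
As a $\fk$-module, $N$ has a filtration with quotients $N_\fk(\tau)$, where $\tau$ runs over the types of $Y$. By \eqref{phi} the infinitesimal characters $\tau+\rho_c$ are dominant. So these modules are irreducible, and different $\tau$ give different central characters. They have no self-extensions on which $\fl$ acts semisimply.
\end{proof}

We may therefore identify
\[
X:=\bar N^{\fg_{-2}}=\bar N/\fg_2\bar N=Y/R,
\]
where $R$ is a graded submodule of $Y$ for $\fl$ and $S$. Write $X_n$ for the part of degree $n$, and $X=\bigoplus F_\tau\otimes X^\tau$. We call $\mu$ \emph{positive} if the form is positive definite on $X$. In the Hermitian case this says that $\bar N$ is unitary.

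\subsection{The modules $\sigma(\mu)$}
Assume that $\fg_2\ne0$ and that $\mu$ is integral. Let $\Pi$ be the derived Bernstein functor from $(\fg,L)$-modules to $(\fg,K)$-modules, in degree $\dim\fg_2$. We use the following facts; see \cite{EPWW} and \cite[Chapters II--VI]{KV}.
\begin{enumerate}
\item[(i)] The derived functors commute with restriction to $\fk$ and with tensoring by finite-dimensional modules. The action of $\fp$ on $\Pi Z$ is obtained by applying $\Pi$ to $\fp\otimes Z\to Z$.
\item[(ii)] For $\tau$ dominant integral, $\Pi N_\fk(\tau)=V_\tau$, and the other derived functors vanish on $N_\fk(\tau)$.
\item[(iii)] An invariant Hermitian form on $Z$ induces one on $\Pi Z$, naturally for $\fk$-maps. The form on $N_\fk(\tau)$ that is positive on $F_\tau$ induces a positive form on $V_\tau$.
\end{enumerate}
The cohomologically induced module $A(\mu)=\Pi N(\mu)$ is a discrete series representation if $t>0$. By Lemma \ref{split} and (ii), $\Pi$ is exact on subquotients of $N$. So $\sigma(\mu):=\Pi\bar N$ is a quotient of $A(\mu)$.

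\begin{proposition}\label{transfer}
The module $\sigma(\mu)$ is irreducible, and $\sigma(\mu)|_K=\bigoplus V_\tau\otimes X^\tau$. It is unitary if and only if $\mu$ is positive.
\end{proposition}
\begin{proof}
The $K$-spectrum follows from (ii). By (iii), $\sigma(\mu)$ has a nondegenerate invariant form. On $V_\tau\otimes X^\tau$ it is the tensor product of a positive form with the form on $X^\tau$. It therefore suffices to prove irreducibility.

Let $\bar N_n=U(\fk)X_n$. The action followed by projection gives a $\fk$-map $\fp\otimes\bar N_{n-1}\to\bar N_n$. It is onto, since $X$ is generated by $X_0$ over $S$. By \eqref{phi} its source is filtered by modules $N_\fk(\tau')$ with $\tau'+\rho_c$ dominant, so it is semisimple as in Lemma \ref{split}. The map splits, and remains onto after applying $\Pi$. By (i), $V_\mu$ generates $\sigma(\mu)$. Since $V_\mu$ has multiplicity one, a proper submodule is orthogonal to it. Such a submodule is then orthogonal to all of $\sigma(\mu)$, and is zero.
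\end{proof}

\section{A criterion for unitarity}\label{critsec}

\subsection{The criterion}
For a type $\tau$ of $Y$ put
\[
c(\tau)=\|\Lambda+\tau-\mu\|^2-\|\Lambda\|^2 .
\]
Only finitely many types have $c\le0$. Let $R_0$ be the $S$-submodule of $Y$ generated by the isotypic components of positive degree on which $c=0$.

\begin{theorem}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu$ is positive;
\item[(b)] $c\ge0$ on all types of $X$;
\item[(c)] $c\ge0$ on all types of $Y/R_0$.
\end{enumerate}
If they hold, then $X=Y/R_0$.
\end{theorem}
\begin{proof}
Let $N'$ be the maximal submodule of $N$. By Lemma \ref{split}, $R/\fg_1R=N'/\fu N'$. The Casimir element of $\fg$ acts on a type $\tau$ of this quotient by $\|\Lambda+\tau-\mu\|^2-\|\rho\|^2$, and it acts on $N$ by $\|\Lambda\|^2-\|\rho\|^2$. So $R$ is generated by types with $c=0$. Hence $R\subset R_0$, and (b) implies (c).

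For $\alpha\in\Delta_1$ choose dual root vectors $E_{\pm\alpha}$ with $E_\alpha^*=-E_{-\alpha}$. The difference of the Casimir elements of $\fg$ and $\fk$ is $2\sum E_\alpha E_{-\alpha}-2H_{\rho_n}$. So $-2\sum E_\alpha E_{-\alpha}$ acts on the type $\tau$ of $X$ by $\|\tau+\rho_c-\rho_n\|^2$ plus a constant. It vanishes for $\tau=\mu$, so this scalar is $c(\tau)$. For $v\in X_n$ of type $\tau$ we obtain
\begin{equation}\label{dirac}
c(\tau)\la v,v\ra=2\sum_{\alpha\in\Delta_1}\la E_{-\alpha}v,E_{-\alpha}v\ra .
\end{equation}
The vectors $E_{-\alpha}v$ lie in $X_{n-1}$, because $[\fg_{-1},\fg_{-2}]=0$. If $n\ge1$ and $v\ne0$ they are not all zero, because $\bar N$ is irreducible. Thus (a) implies (b).

Assume (c), and assume that the form is positive on $X_0,\dots,X_{n-1}$. By \eqref{dirac}, $c$ does not vanish on $X_1,\dots,X_n$. So $R$ contains all generators of $R_0$ of degree at most $n$, and $X_n=(Y/R_0)_n$. Thus $c>0$ on $X_n$, and \eqref{dirac} shows that the form is positive there. Induction gives (a) and the last assertion.
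\end{proof}

Replacing $\mu$ by $\mu+x\varpi$ replaces $t$ by $t+x$. In degree $n$ it increases $c$ by $2xn(\varpi,\gamma)$.

\begin{corollary}\label{cor}\
\begin{enumerate}
\item Let $\tau$ be a type of $Y$ with $c(\tau)<0$. Suppose that $c(\tau')\ne0$ for each type $\tau'$ of $Y$ of smaller positive degree with $F_\tau\subset S\otimes F_{\tau'}$. Then $\mu$ is not positive.
\item If $N(\mu+x\varpi)$ is irreducible for all $x>0$, then $\mu$ is positive.
\item If $\mu$ is positive and $x>0$, then $c>0$ in degree one for $\mu+x\varpi$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), $\tau$ occurs in $Y/R_0$. By (1), a positive parameter has $c\ge0$ in degree one, which gives (3). For (2), suppose that $c<0$ on some type of $Y$. There are finitely many such types, so there is a largest $x>0$ at which $c$ vanishes on one of them. At that $x$ we have $c\ge0$ on $Y$. The theorem gives $R=R_0\ne0$, contradicting irreducibility.
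\end{proof}

\subsection{Hermitian Levi subalgebras}
Call a set $J$ of simple roots \emph{Hermitian} if it is connected, contains $\gamma$, and $\Z J\cap\Delta_2=\emptyset$. Let $\fg^J+\fu_J$ be the corresponding standard parabolic subalgebra, and put $\fl^J=\fl\cap\fg^J$. Let $N^J,Y^J,X^J$ be the modules for $\fg^J$ attached to the parameter $\mu^J=\mu-2\rho(\fu_J\cap\fp)$. Their infinitesimal character is $\Lambda-\rho(\fu_J)$. So $t$, the $\mu_i$ with $\alpha_i\in J$, and the value of $c$ at a given $\eta=\tau-\mu\in\Z J$ are the same for $\fg^J$ as for $\fg$.

\begin{lemma}\label{prv}
If $\eta\in\Z J$ and $\mu+\eta$ is $\fl$-dominant, then the multiplicity of $\mu+\eta$ in $Y$ equals that of $\mu^J+\eta$ in $Y^J$.
\end{lemma}
\begin{proof}
By \cite{PRV} the first multiplicity is the dimension of
\begin{equation}\label{PRV}
\{v\in S\text{ of weight }\eta:\ E_{\alpha_i}^{\mu_i+1}v=0\text{ for all }\alpha_i\ne\gamma\}.
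\end{equation}
Any $v$ of weight $\eta$ lies in $S(\fg_1\cap\fg^J)$ and is killed by $E_{-\alpha_i}$ for $\alpha_i\notin J$. For these $i$ the condition in \eqref{PRV} follows from $\mu_i+\la\eta,\alpha_i^\vee\ra\ge0$.
\end{proof}

\begin{lemma}\label{ind}
Let $\mu$ be integral and let $J$ be Hermitian.
\begin{enumerate}
\item Every type of $X$ is the highest weight of an $\fl^J$-submodule of
\[
X^J\otimes\det(\fu_J\cap\fp)\otimes S(\fu_J\cap\fp).
\]
\item If $\dim X^J=1$ and the orthogonal projection of $\Lambda$ on $J^\perp$ is dominant, then $\sigma(\mu)$ is unitary.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal L$ be cohomological induction from $\fg^J+\fu_J$ in degree $\dim(\fu_J\cap\fk)$. By induction in stages \cite[Chapter XI]{KV}, $A(\mu)=\mathcal L(N^J)$, since both are induced from the character $\mu-2\rho_n$ of the Borel subalgebra. By \cite[Theorem 5.35]{KV}, every highest weight of a $K$-type of $\mathcal L(Z)$ is an $\fl^J$-highest weight in $Z\otimes\det(\fu_J\cap\fp)\otimes S(\fu_J\cap\fp)$.

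The long exact sequences show that $\sigma(\mu)$ is a subquotient of $\mathcal L(Z)$ for some composition factor $Z$ of $N^J$. Since $V_\mu$ occurs in it, $Z$ has a nonzero part of degree zero. Thus $Z=X^J$, and (1) follows. In (2), $X^J$ is a unitary character in the weakly fair range. Then $\mathcal L(X^J)$ is unitary by \cite[Theorem 7.1]{Vo}.
\end{proof}

Let $\Psi$ be the set of roots $\alpha$ of $\fu$ for which $\la\Lambda,\alpha^\vee\ra$ is a negative integer. Jantzen's criterion \cite[9.13]{Hu} states that $N$ is irreducible if and only if
\[
\sum_{\alpha\in\Psi}\ \sum_{w\in\mathrm{Weyl}(\fl)}\operatorname{sgn}(w)\,e^{ws_\alpha\Lambda}=0 .
\]
The inner sum vanishes if $s_\alpha\Lambda$ is \emph{$\fl$-singular}, that is, orthogonal to a root of $\fl$. The terms with $\alpha\in\Z J$ are obtained by antisymmetrizing the corresponding sum for $N^J$. This proves the next lemma.

\begin{lemma}\label{jan}
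If $N^J$ is irreducible and $s_\alpha\Lambda$ is $\fl$-singular for all $\alpha\in\Psi\setminus\Z J$, then $N$ is irreducible.
\end{lemma}

\subsection{Restriction}
Let $\fg'\subset\fg$ be a simple graded subalgebra defined over $\R$. Assume that it contains $\fg_{\pm2}\ne0$ and that its grading is of the kind considered above.

\begin{lemma}\label{res}
If $\mu$ is positive, then every $\fl'$-type of $X/\fg_1'X$ is a positive parameter for $\fg'$.
\end{lemma}
\begin{proof}
The orthogonal complement of $\fg_1'X$ in $X\subset\bar N$ is killed by $\fg'_{-1}$ and $\fg_{-2}$. An irreducible $\fl'$-submodule in it, of type $\mu'$, generates a quotient $Z$ of $N'(\mu')$. The form is positive on $Z^{\fg_{-2}}\subset X$. Its radical in $Z$ therefore has no $\fg_{-2}$-invariants and is zero. So $Z=\bar N'(\mu')$, and $\mu'$ is positive.
\end{proof}

\section{Quaternionic groups}\label{quat}

Now let $\Delta_2=\{\beta\}$ and $(\beta,\beta)=2$. Then $K=SU(2)\times M$, $\fp=\C^2\otimes V$ and $\dim V=2d$. If $V_\mu=S^{k-2}\C^2\boxtimes W$, we write $\sigma(\mu)=\sigma(W,k)$. Put $z=\la\Lambda,\beta^\vee\ra=k-1-d$, and let $C(E)$ be the Casimir eigenvalue of an irreducible $M$-module $E$. On a constituent $E\subset S^nV\otimes W$ we have
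\begin{equation}\label{cq}
c(E,n)=n\Bigl(z+\frac n2\Bigr)+C(E)-C(W).
\end{equation}

\subsection{Representations without $SU(2)$-fixed vectors}

\begin{proposition}\label{nofix}
The irreducible $(\fg,K)$-modules without nonzero $SU(2)$-fixed vectors are exactly the $\sigma(W,k)$ with $k\ge3$. These are pairwise inequivalent.
\end{proposition}
\begin{proof}
The lowest $SU(2)$-isotypic part of $\sigma(W,k)$ is $S^{k-2}\C^2\boxtimes W$. So only exhaustion needs proof. Let $Z$ be irreducible without $SU(2)$-fixed vectors, and let $T=S^j\C^2\boxtimes W$ be a $K$-type of $Z$ with $j\ge1$ minimal. Both $Z$ and $\sigma(W,j+2)$ are quotients of the module $P$ obtained from $U(\fg)\otimes_\fk T$ by factoring out the submodule generated by the $S^{j-1}\C^2$-component of $\fp\otimes T$.

Realize $S(\fp)\otimes S^j\C^2$ as polynomials in columns $(a_u,b_u)$, $1\le u\le2d$, which have degree $j$ in one further column $(x,y)$. The relations of $P$ give the multiples of $a_uy-b_ux$. We have
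\[
x(a_ub_v-a_vb_u)=a_v(a_uy-b_ux)-a_u(a_vy-b_vx),
\]
and a similar identity for $y$. As $j\ge1$, all multiples of $2\times2$ minors are therefore relations. The coordinate ring of the matrices of rank at most one then shows that $\operatorname{gr}P$ is a quotient of $\bigoplus_nS^{j+n}\C^2\boxtimes(S^nV\otimes W)$. The generating $K$-type $T$ thus has multiplicity one, and $P$ has a unique irreducible quotient.
\end{proof}

\subsection{The exceptional groups}
We refer to Table \ref{t1} for $d$, for the integer $f$ with $d=3f+4$, and for the linear form $|W|$ in the $\mu_i$. Expanding $\beta^\vee$ in simple coroots gives $z=2t+d-1+|W|$, that is,
\[
t=\tfrac12\,(k-2d-|W|).
\]
We denote $W$ by its highest weight $\sum\mu_i\varpi_i$. Let $Q$ be the connected component of $\gamma$ in the subdiagram $\{\gamma\}\cup\{\alpha_i:\mu_i=0\}$.

\begin{theorem}\label{exc}
Let $G$ be exceptional and $k\ge2$. Then $\sigma(W,k)$ is unitary exactly under the following conditions.
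\begin{enumerate}
\item $G\ne G_2$ and $W$ trivial: $k=f+2$, or $k=2f+2$, or $k\ge3f+3$.
\item $G$ of type $E$ and $W$ nontrivial: if $Q$ is of type $A_n$, then $t\ge-n$. Otherwise $t=t_1$ or $t\ge t_0$, where
\[
(t_1,t_0)=\begin{cases}
(-5,-3),&E_6,\ W=m\varpi_1+m'\varpi_6,\ m,m'\ge1,\\
(-7,-5),&E_6,\ W=m\varpi_1\text{ or }m\varpi_6,\ m\ge2,\\
(-7,-\frac{11}2),&E_6,\ W=\varpi_1\text{ or }\varpi_6,\\
(-7,-4),&E_7,\ W=m\varpi_6+m'\varpi_7,\ m\ge1,\ m'\ge0,\\
(-11,-8),&E_7,\ W=m\varpi_7,\ m\ge2,\\
(-11,-\frac{17}2),&E_7,\ W=\varpi_7,\\
(-11,-6),&E_8,\ W=m\varpi_1,\ m\ge1.
\end{cases}
\]
\item $G=F_4$ and $W\ne\C$, of highest weight $b=(b_1,b_2,b_3)$ for $Sp(3)$:
\[
\begin{cases}
t\ge-1,&b_3\ge1,\\
t\ge-2,&b_3=0,\ b_2\ge2,\\
t\ge-\frac52,&b=(m,1,0),\ m\ge2,\\
t\ge-3,&b=(1,1,0),\\
t=-4\text{ or }t\ge-\frac52,&b=(m,0,0),\ m\ge2,\\
t=-5\text{ or }t\ge-4,&b=(1,0,0).
\end{cases}
\]
\item $G=G_2$ and $W=S^m\C^2$: $m\le1$, or $k\ge m+2$.
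\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. For $G\ne G_2$, the smallest value of $C$ on nontrivial $M$-modules is $\frac72,\frac{35}6,11,\frac{57}2$, for $F_4,E_6,E_7,E_8$ respectively. In the first three cases it is attained on the defining representations $\C^6,\C^6,\C^{12}$.

\subsubsection{Trivial $W$, $G\neq G_2$}
Unitarity for $k=f+2$ and $k=2f+2$ is proved in \cite{GW}. We have $S^2V=V^{(2)}\oplus\fm$, where $V^{(2)}$ is the Cartan square and $\fm$ is the adjoint representation. The first invariant has degree $4$, and its gradient gives $V\subset S^3V$. From $C(V)=d+\frac12$, $C(V^{(2)})=2d+4$ and $C(\fm)=4f+4$ we get
\begin{gather*}
c(V,1)=k,\qquad c(V^{(2)},2)=2(k+2),\qquad c(\fm,2)=2(k-f-2),\\
c(V,3)=3(k-2f-2),\qquad c(\C,4)=4(k-3f-3).
\end{gather*}
The only constituent of degree $3$ that can generate the invariant is $V$. So Corollary \ref{cor}(1) excludes all other $k<3f+3$.

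If $k\ge3f+3$, then $z\ge-2$ and $c\ge n(\frac n2-2)+C(E)$. This is nonnegative for $n\ge4$. For $1\le n\le3$ it is nonnegative because $E$ is nontrivial. This proves (1).

\subsubsection{The general case}\label{general}
We treat part (2), except for the defining representations, together with $b=(m,0,0)$, $m\ge2$, in part (3). The set $Q$ is Hermitian, since $\beta$ has full support, and $N^Q$ is of scalar type. We recall the scalar Hermitian theory \cite{Wa,RV,EHW}. The module $X^Q$ is one-dimensional at $t=t_1$, and $N^Q$ is irreducible for $t>t_0$, with $t_1,t_0$ as in Table \ref{t2}. Let $\eta_1$ be the highest root of $Q$. If $Q\ne A_n$, let $\eta_2$ be the sum of the two highest strongly orthogonal noncompact roots. Then $\mu^Q+\eta_i$ occurs in $Y^Q$ in degree $i$, and the values of $c$ are
\[
2(t-t_1)\quad(i=1),\qquad 4(t-t_0)\quad(i=2).
\]
A \emph{neighbour} $\alpha_j\notin Q$ of $Q$ is joined to exactly one node of $Q$, by a simple bond, and has $\mu_j\ge1$.

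\emph{The isolated point.} Let $Q\ne A_n$ and $t=t_1$. The projection of $\Lambda$ on the span of $Q$ is $\rho_c^Q-\rho_n^Q$. Hence the projection on $Q^\perp$ takes the value $\mu_j+1+\kappa$ on the coroot of a neighbour, with $\kappa\ge-1$ given in Table \ref{t2}. On the other simple coroots outside $Q$ it takes the value $\mu_j+1$. By Lemma \ref{ind}(2), $\sigma(W,k)$ is unitary.

\emph{Necessity.} The weights $\mu+\eta_i$ are $\fl$-dominant. For $Q=A_n$ this is clear, and otherwise it follows from $\mu_j\ge e$ in Table \ref{t2}. By Lemma \ref{prv} they occur in $Y$. For $t<t_1$ we get $c<0$ in degree one. For $t_1<t<t_0$ we have $c>0$ in degree one by Corollary \ref{cor}(3), while $c(\mu+\eta_2)<0$. In both cases Corollary \ref{cor}(1) excludes unitarity.

\emph{The half-line.} By Corollary \ref{cor}(2) it suffices to prove that $N$ is irreducible for real $t>t_0$. We do this here for type $E$, and in \S\ref{f4} for $F_4$. First, $z=2t+d-1+|W|>0$, so $\beta\notin\Psi$. A root $\alpha\in\Delta_1\setminus\Z Q$ involves some neighbour $\alpha_j$ and the path leading to it from $\gamma$. If $\delta_j$ is the distance from $\gamma$ to $\alpha_j$, then
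\[
\la\Lambda,\alpha^\vee\ra\ge t+\delta_j+\mu_j .
\]
So Lemma \ref{jan} applies whenever $t_0+\delta_j+\mu_j\ge-1$ for all neighbours. For $Q\ne A_n$ this is read from Table \ref{t2}.

For $Q=A_n$, either $\delta_j=n$, or $\alpha_j$ is joined to the branch node. In the latter case $\delta_j=2,3,5$ and $n\le4,6,7$, for $E_6,E_7,E_8$ respectively. The inequality fails only for $E_7$ with $W=\varpi_2$ and $n=6$. There $\Psi\subset\Z Q$ for $t>-6$, except that $\alpha=\alpha_1+\alpha_2+\alpha_3+\alpha_4$ lies in $\Psi$ at $t=-5$. Then $s_\alpha\Lambda=\Lambda+\alpha$ is orthogonal to $\alpha_5$, and Lemma \ref{jan} applies again.

\subsubsection{The defining representations}
Let $W$ be $\C^6$ for $F_4$, $\C^6$ or its dual for $E_6$, or $\C^{12}$ for $E_7$. The assertion is that unitarity holds exactly for $z=z_1$ and $z\ge-1$, where $z_1=-3,-4,-6$ respectively.

For $E_6$ and $E_7$, unitarity at $z_1$ follows from Lemma \ref{ind}(2) as in \S\ref{general}. For $F_4$ we restrict the unitary module $\sigma(\C,4)$ of $E_6$. Its part $X_1$ is $\Lambda^3\C^6$, which is the sum of $\C^6$ and the module $V$ of $F_4$. By Lemma \ref{res}, $\sigma(\C^6,5)$ is unitary for $F_4$, and $k=5$ means $z=-3$.

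The product $V\otimes W$ contains respectively the $14$-dimensional module $\Lambda^2_0\C^6$, a $15$-dimensional module, and a half-spin module. Their Casimir eigenvalues are $6,\frac{28}3,\frac{33}2$. On this constituent $c=z-z_1$, which excludes $z<z_1$. For $z>z_1$ we have $c>0$ in degree one by Corollary \ref{cor}(3). Moreover $W\subset\fm\otimes W\subset S^2V\otimes W$, and $c(W,2)=2z+2$. This excludes $z_1<z<-1$.

Now let $z\ge-1$. The trivial module does not occur in $S(V)\otimes W$. For $E_6$ and $E_7$ this follows from central characters. For $F_4$, the $GL_1\times Sp(3,\C)$-orbit of $e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6$ is open in $V$. This point is fixed by a subgroup $SL_3$ that fixes no nonzero vector in $\C^6$, so every covariant $V\to\C^6$ vanishes. Thus $C(E)\ge C(W)$ for all constituents, and \eqref{cq} gives $c\ge0$ for $n\ge2$. Unitarity follows.

\subsubsection{The remaining cases for $F_4$}\label{f4}
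Use orthogonal coordinates in which $\beta=(2;0,0,0)$, $\gamma=(1;-1,-1,-1)$ and $\Lambda=(z;y)$, where $y=b+(3,2,1)$. Then $z=2t+y_1+y_2+y_3$. In the first four cases of (3) consider, in order, the roots
\[
\eta=(1;-1,-1,-1),\quad(1;-1,-1,1),\quad(1;-1,0,0),\quad(1;0,-1,0).
\]
The type $\mu+\eta$ occurs in degree one by \eqref{PRV}. The values of $c$ are $2t+2$, $2t+4$, $2t+5$ and $2t+6$. This proves necessity.

For $b=(1,1,0)$ we have $C(W)=6$, and $t\ge-3$ means $z\ge2$. Then \eqref{cq} gives $c\ge0$ for $n\ge2$. It also gives $c\geq0$ for $n=1$, since then $C(E)\ge\frac72$.

It remains to prove irreducibility for $t>t_0$ in the first, second, third and fifth cases, where $t_0$ denotes the end point of the half-line. The values of $\Lambda$ on the coroots of $\fu$ are $z$, $z\pm y_i$ and $\frac12(z\pm y_1\pm y_2\pm y_3)$. Since $t>-\frac52$ and $y_1\ge4$, the only ones that can be negative are
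\[
t,\quad t+y_3,\quad t+y_2,\quad t+y_2+y_3,\quad 2t+y_2+y_3 .
\]
These belong to the subdiagram $B_3$. In the fifth case Lemma \ref{jan} therefore applies. In the first case $\Psi$ is empty. In the second and third cases $\Psi$ is nonempty only for $t=-1$, or for $t=-2$ and $b_2=1$. For $t=-1$ there is one reflected weight, with $\fm$-part $(y_1-1,y_2-1,0)$. For $t=-2$ there are two, with $\fm$-parts $(y_1-2,1,-1)$ and $(y_1-1,2,2)$. All three are $\fl$-singular, so $N$ is irreducible.

\subsubsection{The group $G_2$}
Here $z=k-3\ge-1$, $t=\frac12(k-4-m)$ and $C(S^m\C^2)=m(m+2)/6$. For $m=0$ we have $c(V,1)=k$, and \eqref{cq} gives $c\ge0$ for $n\ge2$. For $m=1$ we have $C(W)=\frac12$, while $C(E)\ge\frac43$ in degree one and $C(E)\ge\frac12$ in degree two. Again \eqref{cq} gives $c\ge0$ on $Y$.

Let $m\ge2$. The values of $\Lambda$ on the coroots of $\fu$ are
\[
t,\quad 3t+m+1,\quad 3t+2m+2,\quad t+m+1,\quad 2t+m+1 .
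\]
So $\Psi$ is empty for $t>-1$, and unitarity holds for $t\ge-1$, that is, for $k\ge m+2$. For smaller $k$ there is a type of degree one with $c<0$. If $m\ge3$ it is $\mu+\gamma$, with $c=2t+2$. If $m=2$ it is $E=\C^2$, with $c=k-\frac{10}3$. Theorem \ref{exc} is proved. \qed

\section{Orthogonal and symplectic groups}\label{classsec}

\subsection{The classification}
The classical non-Hermitian cases are
\[
\fso(2p,q),\ p\ge2,\ q\ne2:\quad h=q,\ \e=0;\qquad\qquad \fsp(p,q):\quad h=2q,\ \e=1 .
\]
Here $\fg_1=\C^p\otimes\C^h$. Put $m=[h/2]$ and use the standard bases $e_1,\dots,e_p$ and $f_1,\dots,f_m$. Let $\mu=(a;b)$ be a highest weight of $K$. In the orthogonal case $a$ and $b$ may independently be half-integral, and $a_{p-1}\ge|a_p|$. Applying an outer automorphism, we assume $b_m\ge0$. For $\fso(2p,1)$ we set $b=0$. Then $\Lambda=(x;y)$, where
\[
x_i=a_i+p-i-\tfrac h2+\e,\qquad y_j=b_j-j+\tfrac h2+\e .
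\]
We compute $c$ with the standard norm. Define
\[
r=\#\{i:a_i=a_p\},\qquad r'=\#\{i:a_i\le a_p+1\},\qquad s=\#\{j:b_j=b_1\}.
\]
Let $\tilde r,\tilde r'$ be the numbers $r,r'$ for the sequence $(a_1,\dots,a_{p-1})$. The quaternionic cases are $\fso(4,q)$, with $k=a_1+a_2+2$, and $\fsp(1,q)$, with $k=a_1+2$.

\begin{theorem}\label{class}
The module $\sigma(a;b)$ is unitary exactly under the following conditions.
\begin{enumerate}
\item $b_1\ge1$: the number $\ell=a_p+r+s-b_1-h$ is a nonnegative integer, or $\ell>\min(r,s)-1$.
\item $\fso(2p,q)$ and $b_1=\frac12$: $2a_p+2r\ge q+1$.
\item $\fso(2p,q)$ and $b=0$:
\[
\begin{cases}
2a_{p-1}+2+\tilde r+\tilde r'\ge q,&\text{if }a_p=0\text{ and }r=1,\\
a_p\ge0\ \text{ and }\ 2a_p+r+r'\ge q,&\text{otherwise}.
\end{cases}
\]
\item $\fsp(p,q)$ and $b=0$:
\[
\begin{cases}
\text{no condition},&p=1,\\
a_p+r\ge q,&r\ge2,\\
a_p+a_{p-1}+\tilde r+3\ge2q,&r=1<p .
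\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{An inequality for Young diagrams}
In this section $F_a$ denotes a module for $\mathfrak{gl}(p)$. Put
\[
\xi(i)=a_p+p-i-\tfrac h2+\e,\qquad \Phi(a')=\sum_i\bigl(a_i'+p-i-\tfrac h2+\e\bigr)^2 .
\]

\begin{lemma}\label{young}
Let $a',a''$ be dominant weights with entries in $a_p+\Z_{\ge0}$, and let $\nu$ be a partition. Suppose that $F_{a''}\subset F_{a'}\otimes F_\nu$, and that $a''_i=a_p$ for $i>i_0$. Then
\[
\Phi(a'')-\Phi(a')\ge\sum_i\nu_i\bigl(2\xi(i_0)+2i-1\bigr).
\]
If $\nu=(n)$, then $\Phi(a'')-\Phi(a')\ge2n\,\xi(i_0)+n^2$.
\end{lemma}
\begin{proof}
Raising the $i$-th entry from $a_p+v$ to $a_p+v+1$ increases $\Phi$ by $2(\xi(i)+v)+1$. All added boxes have $i\le i_0$ and $v\ge0$. For the first bound, embed $F_\nu$ in the tensor product of the exterior powers given by its columns. By Pieri's rule each column adds boxes in distinct rows. For the second bound, the boxes lie in distinct columns, so the numbers $v$ are distinct.
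\end{proof}

\subsection{Proof of Theorem \ref{class}}

\subsubsection{The case $b_1\ge1$}
\emph{Necessity.} Take for $J$ the subdiagram of type $\fsu(r,s)$ on which the $\mu_i$ vanish. The types of $Y^J$ are indexed by partitions with at most $\min(r,s)$ parts. The partition $(1^i)$ corresponds to
\[
\eta_i=e_{p-r+1}+\dots+e_{p-r+i}-f_s-\dots-f_{s-i+1}.
\]
The weight $\mu+\eta_i$ is dominant, so it occurs in $Y$ by Lemma \ref{prv}, and $c(\mu+\eta_i)=2i(\ell-i+1)$. This excludes $\ell<0$.

Suppose that $\ell$ is not an integer and $0<\ell<\min(r,s)-1$. Then $c(\mu+\eta_i)<0$ for $i=\lceil\ell\rceil+1$. If a type $\mu+\eta$ generates $\mu+\eta_i$, then $\eta$ and $\eta_i-\eta$ are weights of $S$. Hence $\eta\in\Z J$, and its partition is contained in $(1^i)$. So $\eta=\eta_{i'}$ for some $i'$, and $c(\mu+\eta)\ne0$ in positive degree. Corollary \ref{cor}(1) applies.

\emph{Sufficiency.} Now take $J$ of type $\fsu(p,s)$. After the twist in Lemma \ref{ind}(1), a type of $X^J$ has the form $(a^0;b^0)$, where $F_{a^0}\subset F_a\otimes F_\nu$ and $\nu$ has at most $s$ parts. The weight $b^0$ is obtained from $b$ by subtracting $n_j'=\nu_{s+1-j}$ from $b_j$ for $j\le s$.

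We have $a_i^0=a_p$ for $i>p-r+\lambda$, with $\lambda=\min(r,s)$. If $\ell$ is an integer, we take $\lambda=\ell$ instead. This is allowed because $X^J$ then occurs in the oscillator representation of the pair $(U(p,s),U(p-r+\ell))$, whose $U(p)$-types have, up to a twist, at most $p-r+\ell$ rows \cite{KaV}. Since $2\ell\in\Z$, in both cases
\[
\delta:=\ell-\lambda\ge-\tfrac12 .
\]
We have $\xi(p-r+\lambda)=\delta+y_s$, and $y_j=y_s+s-j$ for $j\le s$. So Lemma \ref{young} gives
\begin{equation}\label{first}
\Phi(a^0)-\Phi(a)\ge\sum_{j\le s}n_j'(2\delta+2y_j+1).
\end{equation}

List the weights $\omega_1,\dots,\omega_h$ of $\C^h$ in the order $-f_1,\dots,-f_m,(0),f_m,\dots,f_1$. The weights of $\fu_J\cap\fp$ are the $e_i+\omega_u$ with $u>s$. For $U(s)$, the highest weight vectors of weight $b^0+\omega$ in a tensor product $F_{b^0}\otimes E$ inject naturally into the weight space $E_\omega$. Hence Lemma \ref{ind}(1) shows that every type $(a';b')$ of $X$ satisfies
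\[
b'=b^0+\sum_{u>s}k_u\omega_u,\qquad
F_{a'}\subset F_{a^0}\otimes S^{k_{s+1}}\C^p\otimes\dots\otimes S^{k_h}\C^p,
\]
for some such $(a^0;b^0)$ and some integers $k_u\ge0$. Each factor adds at most one row. So the factor with index $u$ adds boxes in rows at most $p-r+\lambda+u-s$. By Lemma \ref{young} it increases $\Phi$ by at least
\begin{equation}\label{later}
2k_u\bigl(\delta+b_1+\tfrac h2+\e-u\bigr)+k_u^2 .
\end{equation}

Put $n_j=k_{h+1-j}$ for $j\le m$, and $n_j'=k_j$ for $s<j\le m$. Then $b_j'=b_j+n_j-n_j'$, and
\[
c(a';b')=\Phi(a')-\Phi(a)+\sum_j\bigl(2y_j(n_j-n_j')+(n_j-n_j')^2\bigr).
\]
Insert \eqref{first} and \eqref{later}, and collect the terms for each $j$. Writing $n=n_j$ and $n'=n_j'$, we get
\begin{align*}
j\le s:&\quad (2\delta+1)n'+2n(\delta+2b_1-1+2\e)+n^2+(n-n')^2,\\
j>s:&\quad 2n'(\delta+b_1-b_j)+n'^2+2n(\delta+b_1+b_j-1+2\e)+n^2+(n-n')^2 .
\end{align*}
The first expression is nonnegative, and the second is at least $n^2-n\ge0$. If $h$ is odd there is one more term, namely \eqref{later} for $u=m+1$. It equals $2k_u(\delta+b_1-\frac12)+k_u^2\ge0$. So $c\ge0$ on $X$, and Theorem \ref{crit} gives unitarity.

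\subsubsection{The spin case}
In degree one there is a type with first component $a+e_{p-r+1}$ and with a spin representation as second component. It has $c=2a_p+2r-q-1$, which proves necessity.

Conversely, assume $2a_p+2r\ge q+1$. Then $a_p\ge0$, since $a_p<0$ forces $r=1$. Put $q^+=2a_p+2p-1$, so that $q^+-q\ge2(p-r)$. Consider $\fso(2p,q^+)$ with the parameter $(a_p,\dots,a_p;\frac12,\dots,\frac12)$, for which $x_i=\frac12-i$. If $q^+$ is even we treat the two half-spin parameters together. Then $Y$ is the space of spinor-valued polynomials in variables $w_{ij}$, where $i\le p$ and $j\le q^+$. We give it the Fock inner product.

Let $\Gamma_j$ be Hermitian Clifford generators with $\Gamma_j^2=1$, and let $D_i=\sum_jw_{ij}\Gamma_j$. The images of the constant spinors under the $D_i$ form a type of degree one with $c=0$. It generates $\sum_iD_iY$. The orthogonal complement of this submodule is $\mathcal M=\bigcap_i\ker D_i^*$.

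The anticommutators of the $D_i^*$ are the Laplace operators, so $\mathcal M$ consists of harmonic polynomials. By \cite{KaV} the scalar harmonics are $\bigoplus F_\nu\otimes[\nu]$, where $[\nu]$ is an $O(q^+)$-module. Its highest weight $\bar\nu$ satisfies $|\bar\nu|\le|\nu|$, with equality only if $\nu$ has at most $q^+/2$ parts. Expanding the products gives
\[
\sum_iD_iD_i^*=\deg-\,(C_{\rm tot}-C_{\rm pol}-C_{\rm spin}).
\]
Here the three Casimir operators of $\fso(q^+)$ are those of the total action, of the action on polynomials, and of the action on spinors. On $[\nu]\otimes\mathrm{spin}$ the bracket is at most $|\bar\nu|$, the value on the Cartan component. So on $\mathcal M$ the bracket equals $|\nu|$, and $\nu$ has at most $q^+/2$ parts. There
\[
c=\sum_i\nu_i(\nu_i+1-2i)+\sum_i\nu_i(\nu_i+q^+-2i)+|\nu|=\sum_i\nu_i(2\nu_i+q^++2-4i).
\]
Since $\sum_{i\le u}(q^++2-4i)=u(q^+-2u)\ge0$ for $u\le q^+/2$, we have $c>0$ on $\mathcal M$ in positive degrees. By Theorem \ref{crit} the parameter is positive, and $X=Y/\sum_iD_iY$.

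Now restrict to $\fg'=\fso(2p,q)$. Choose a basis $v_1,\dots,v_{p-r}$ of an isotropic subspace of the last $q^+-q$ coordinates. Let $P$ be the product of leading minors of the matrix $(w_i\cdot v_j)$ that has highest weight $\nu=a-(a_p,\dots,a_p)$. The spinors $\psi$ annihilated by Clifford multiplication by all $v_j$ form a nonzero sum of spin modules of $Spin(q)$. The vectors $P\psi$ lie in $\mathcal M$ and do not involve the first $q$ columns of variables. So they are nonzero in $X/\fg_1'X$, where they give the type $(a;b)$, up to the outer automorphism. Lemma \ref{res} proves unitarity.

\subsubsection{The case $b=0$: sufficiency of the main conditions}\label{main0}
Assume the second condition of (3), or one of the conditions of (4). In particular $a_p\ge0$. Let $\fn=S^2\C^p$ in the orthogonal case and $\fn=\Lambda^2\C^p$ in the symplectic case. The polynomial ring $S$ is spanned by products of invariants and harmonics. So $Y$ is a quotient of
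\[
(S(\fn)\otimes F_a)\otimes\mathcal H,\qquad \mathcal H=\bigoplus_\nu F_\nu\otimes[\nu].
\]
The Casimir eigenvalue of the $O(h)$-module or $Sp(h,\C)$-module $[\nu]$ is $\sum_i\nu_i(\nu_i+h-2i+2\e)$.

Up to a twist, $S(\fn)\otimes F_a$ is the generalized Verma module of $\fsp(2p,\R)$, respectively $\fso^*(2p)$, with lowest type $\lambda_i=a_i+p-\frac h2$. Its infinitesimal character is $x$, so its function $c$ is $\Phi(a^0)-\Phi(a)$ at the type $a^0$. Let $\pi$ be its irreducible quotient. By \cite{EHW}, $\pi$ is unitary under the following conditions:
\begin{itemize}
\item for $\fsp(2p,\R)$, when $2\lambda_p$ is an integer at least $2p-r-r'$;
\item for $\fso^*(2p)$ with $r\ge2$, when $\lambda_p$ is an integer at least $p-r$;
\item for $\fso^*(2p)$ with $r=1<p$, when $\lambda_p+\lambda_{p-1}\ge2p-3-\tilde r$.
\end{itemize}
These are exactly our hypotheses. For $\fsp(1,q)$ we have $\fn=0$ and take $\pi=F_a$.

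By Theorem \ref{crit} in the Hermitian case, $\Phi(a^0)\ge\Phi(a)$ for all types $a^0$ of $\pi$, and the relations of $\pi$ are generated by types for which equality holds. These generators map into $R_0$. So $Y/R_0$ is a quotient of $\pi\otimes\mathcal H$. Lemma \ref{young} with $i_0=p$ shows that on any of its types
\[
c\ \ge\ \sum_i\nu_i(2a_p-h+2\e+2i-1)+\sum_i\nu_i(\nu_i+h-2i+2\e)
=\sum_i\nu_i(\nu_i-1+2a_p+4\e)\ \ge0 .
\]
Theorem \ref{crit} gives unitarity.

\subsubsection{The case $b=0$: necessity of the main conditions}\label{nec0}
The types of degree one are $F_{a+e_i}\otimes\C^h$, with $a+e_i$ dominant. They have $c=2(a_i+p-i+2\e)$. This excludes $a_p<0$. For $a_p\ge0$ these values are positive, except in the orthogonal case with $a_p=0$ and $r=1$. Apart from that case, Corollary \ref{cor}(1) shows that unitarity requires $c\ge0$ in degree two. The following types $(a';0)$ occur in $\fn\otimes F_a\subset Y$:
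\[
\begin{array}{lll}
\fso: & a'=a+e_{p-r+1}+e_{p-r'+1}, & c=2(2a_p+r+r'-q),\\
\fsp,\ r\ge2: & a'=a+e_{p-r+1}+e_{p-r+2}, & c=4(a_p+r-q),\\
\fsp,\ r=1<p: & a'=a+e_{p-\tilde r}+e_p, & c=2(a_p+a_{p-1}+\tilde r+3-2q).
\end{array}
\]
This proves (4) and the second line of (3). The arguments of \S\ref{main0} and \S\ref{nec0} also apply to positivity for $\fso(2,q)$, that is, for $p=1$.

\subsubsection{The orthogonal case with $b=0$, $a_p=0$, $r=1$}
Take $J$ of type $\fso(2,q)$. Since $x_p=-q/2$, the module $X^J$ is one-dimensional. The weights of $\fu_J\cap\fp$ do not involve $e_p$. By Lemma \ref{ind}(1), every type $(a';b')$ of $X$, and hence of $Y/R_0$, has $a_p'=0$.

Now $Y$ is a polynomial representation of $GL(p)$. Passing to the subspace where the $e_p$-component of the weight is zero is exact and respects products. It sends $F_{a'}$ to the $GL(p-1)$-module with the same highest weight if $a_p'=0$, and to zero otherwise. The numbers $x_1,\dots,x_{p-1}$ are those of the parameter
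\[
\hat\mu=(a_1+1,\dots,a_{p-1}+1;0)
\]
of $\fso(2p-2,q)$. So, up to a twist, this operation turns $Y$, $c$ and $R_0$ into the corresponding objects for $\hat\mu$, and it loses no type of $Y/R_0$. By Theorem \ref{crit}, $\mu$ is positive if and only if $\hat\mu$ is. The last entry of the first component of $\hat\mu$ is positive, so the second line of (3) applies to it. It gives $2a_{p-1}+2+\tilde r+\tilde r'\ge q$. Theorem \ref{class} is proved. \qed

\appendix
\section{Tables}

\begin{table}[!h]
\begin{tabular}{|l|c|c|c|c|l|}\hline
$G$&$\gamma$&$M$&$d$&$f$&$|W|$\\\hline
$G_{2(2)}$&$\alpha_2$&$SU(2)$&2&&$\mu_1$\\
$F_{4(4)}$&$\alpha_1$&$Sp(3)$&7&1&$3\mu_2+2\mu_3+\mu_4=b_1+b_2+b_3$\\
$E_{6(2)}$&$\alpha_2$&$SU(6)$&10&2&$\mu_1+2\mu_3+3\mu_4+2\mu_5+\mu_6$\\
$E_{7(-5)}$&$\alpha_1$&$Spin(12)$&16&4&$2\mu_2+3\mu_3+4\mu_4+3\mu_5+2\mu_6+\mu_7$\\
$E_{8(-24)}$&$\alpha_8$&$E_7$&28&8&$2\mu_1+3\mu_2+4\mu_3+6\mu_4+5\mu_5+4\mu_6+3\mu_7$\\\hline
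\end{tabular}
\medskip
\caption{The exceptional quaternionic groups.}\label{t1}
\end{table}

\begin{table}[!h]
\begin{tabular}{|l|l|l|c|c|c|c|c|}\hline
$Q$&real form&occurs for&$t_1$&$t_0$&$e$&$\kappa$&$\delta_j$\\\hline
$A_n$&$\fsu(1,n)$&&$-n$&$-n$&&&\\
$D_4$&$\fso(2,6)$&$E_6$: $m\varpi_1+m'\varpi_6$&$-5$&$-3$&1&0&3\\
$D_5$&$\fso(2,8)$&$E_7$: $m\varpi_6+m'\varpi_7$&$-7$&$-4$&1&1&4\\
$D_7$&$\fso(2,12)$&$E_8$: $m\varpi_1$&$-11$&$-6$&1&$9/2$&6\\
$D_5$&$\fso^*(10)$&$E_6$: $m\varpi_1$, $m\varpi_6$&$-7$&$-5$&2&$-1$&3\\
$E_6$&$\mathfrak e_{6(-14)}$&$E_7$: $m\varpi_7$&$-11$&$-8$&2&0&5\\
$B_3$&$\fso(2,5)$&$F_4$: $m\varpi_4$&$-4$&$-5/2$&2&$-1/2$&3\\\hline
\end{tabular}
\medskip
\caption{The Hermitian diagrams $Q$. The numbers $e$ and $\kappa$ are the coefficients, in $\eta_2$ and in $\rho_c^Q-\rho_n^Q$, of the node of $Q$ joined to a neighbour $\alpha_j$. In the last three rows, $m=1$ gives the defining representations.}\label{t2}
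\end{table}

\end{document}
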